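\documentclass[10pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\cG}{\mathcal G}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\eop}{\hfill$\Box$\medskip}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}

\begin{document}
\title{A surgery construction for non-vacuum solutions of the Einstein constraint equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We strengthen the gluing theorem of Isenberg, Maxwell and Pollack for the Einstein-matter constraints in three ways. On a closed manifold, every solution whose mean curvature does not change sign can be glued, with no nondegeneracy assumption and for any cosmological constant. On any manifold, and for any mean curvature, the gluing can be confined to a given neighborhood provided that it carries no {\em causal} Killing initial data. Finally, one can glue along closed submanifolds of any codimension at least three, and these need not be isometric. We treat Yang-Mills-Higgs fields with arbitrary compact gauge group and potential, which include Klein-Gordon fields, as well as Proca fields, perfect fluids and Vlasov matter.
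\end{abstract}

\section{Introduction}

Gluing is among the most useful ways of building initial data for Einstein's equations with prescribed topology. One begins with a solution of the constraint equations, joins two places in it by a thin neck, and looks for a solution on the new manifold which is close to the old one away from the neck. Isenberg, Mazzeo and Pollack \cite{IMP01} did this for vacuum data, and Isenberg, Maxwell and Pollack \cite{IMP05} extended the construction to fluids, Yang-Mills fields and Vlasov matter.

The theorem of \cite{IMP05} concerns compact data of constant mean curvature (CMC). It assumes that no conformal Killing field vanishes at the gluing points and that the linearized Lichnerowicz operator has a good sign, which restricts both the matter and the cosmological constant. For Yang-Mills fields it also assumes that the group is $U(1)$ or that the adjoint bundle has no parallel sections. Klein-Gordon fields and massive vector fields fall outside its scope. That paper ends by pointing out the Klein-Gordon problem and by asking for a localized gluing theorem with matter.

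In this work we remove these restrictions and solve both problems. Our results, Theorems \ref{thm:main} and \ref{thm:examples}, hold in all dimensions $n\ge3$. They apply to Yang-Mills-Higgs fields, Proca fields, perfect fluids and Vlasov matter, with any cosmological constant, and they say the following.
\begin{itemize}
\item On a closed manifold, gluing is possible whenever the mean curvature does not change sign. In particular {\em every} CMC solution can be glued.
\item For any manifold and any mean curvature, the data can be left unchanged outside a prescribed neighborhood of the gluing locus, provided this neighborhood has no Killing initial data (KIDs) which are everywhere causal. Other symmetries, including gauge symmetries, do no harm. If the neighborhood contains fluid or Vlasov matter, no condition on KIDs is needed.
\item The gluing locus may be any two disjoint embeddings of a closed manifold, of codimension at least three, along which the normal bundles and the gauge bundles are isomorphic. The induced metrics and the values of the matter fields need not agree.
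\end{itemize}

We do not rescale the matter fields conformally. Instead we pull them back by a map which collapses a thin tube onto the gluing locus. This solves the non-gravitational constraints exactly, and leaves a gravitational problem with small sources. Section 2 fixes the setting. In Section 3 we solve the constraints in a tube, match the result to the original data, and obtain a theorem for general matter. Section 4 applies it to particular field theories. The deformation results needed for the matching are proved in Section 5.

Localized gluing goes back to Corvino and Schoen \cite{C00,CS06} and Chru\'sciel and Delay \cite{CD03}. Chru\'sciel, Isenberg and Pollack \cite{CIP} obtained localized connected sums for vacuum data with no local KIDs, and for matter described only by a pair $(\rho,J)$ under a strict dominant energy condition. They also noted that, by \cite{BCS}, closed CMC vacuum data can be glued at points after a perturbation. Hintz \cite{H} inserts small asymptotically flat data into vacuum data with no local KIDs. Giorgi, Shen and Wan \cite{GSW} glue Einstein-Maxwell data across nearly flat annuli. Gluing along submanifolds was carried out by Mazzieri \cite{Maz} and localized by Delay and Mazzieri \cite{DM}, for CMC vacuum data and isometric submanifolds. Their compact summands must have $K\not\equiv0$ and no conformal Killing fields, and their localization requires the absence of all KIDs. Our surgery theorem therefore goes beyond theirs even in vacuum.

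Several ideas below come from earlier work. The plan of solving first in a bounded region and then matching is that of \cite{CIP}. The role of codimension three is familiar from \cite{GL,SY}, and a slow interpolation between metrics on the submanifold is used in \cite{ADH}. Fundamental solutions supported in cones are due to Oh and Tataru \cite{OT} and Mao and Tao \cite{MT}; a general theory is given in \cite{IMOT}. The quadratic obstruction attached to a KID is classical \cite{FMM}. That the energy of high frequency waves can be used to overcome a cokernel was discovered, near flat data, by Czimek and Rodnianski \cite{CR}; see also \cite{MOT}. We also use regular zeros of quadratic maps, as in \cite[Chapter 20]{AS}, and the strata of a momentum map, as in \cite{AMM}.

In contrast with \cite{IMP05}, our glued data are in general not CMC, and we obtain a convergent sequence of solutions without a rate of convergence.

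\section{The Constraint Equations and Killing Initial Data}

Let $\Sigma$ be a manifold of dimension $n\ge3$ without boundary, not necessarily compact or connected. Initial data consist of a Riemannian metric $\gamma$, a symmetric tensor $K$ and matter fields $\F$, all smooth. The constraints are
\begin{align}
\dive K-d\tr K&=J(\F,\gamma),\label{mom}\\
R_\gamma-|K|^2+(\tr K)^2&=2\rho(\F,\gamma),\label{ham}\\
\mathcal C(\F)&=0.\label{nongrav}
\end{align}
A cosmological constant is included in $\rho$. We impose no energy condition. The first of our two criteria concerns the choice of matter variables.
\begin{itemize}
\item[(C1)] The quantities $\rho$, $J$ and $\mathcal C$ are local in $\F$, and $\mathcal C$ does not involve $\gamma$. For fixed $\F$, the values of $\rho$ and $J$ at a point $x$ are smooth functions of $x$ and $\gamma(x)$. They are jointly smooth in any parameters on which $\F$ depends smoothly.
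\end{itemize}
For Maxwell's theory, for instance, (C1) holds if the electric field is recorded as a flux $(n-1)$-form $E$, since Gauss's law then reads $dE=0$.

Put $\tau=\tr K$ and $P=K-\tau\gamma$. We regard $P$ as a self-adjoint endomorphism, and set
\[
\Theta(P)=\tr(P^2)-\frac{(\tr P)^2}{n-1}=|K|^2-\tau^2 .
\]
Let $\pi$ be the contravariant density $-P^{ij}dv_\gamma$, and write $Z=(\gamma,\pi)$. Then (\ref{mom}) and (\ref{ham}) express the vanishing of
\[
\Phi(Z,\F)=\big(\Theta(P)-R_\gamma+2\rho,\ 2(\dive P-J)\big)\,dv_\gamma .
\]
This can be integrated against a pair $\xi=(N,X)$ consisting of a function and a vector field. We denote the result by $\langle\xi,\Phi\rangle$.

At a solution, let $L$ be the linearization of $\Phi$ with respect to $Z$, with $\F$ held fixed. A {\em KID} on an open set $W$ is a solution of $L^*\xi=0$ on $W$, and $\cK(W)$ is the space of these. By (C1) the sources contribute only terms of order zero, so the KID equations have the usual form
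\begin{equation}\label{kid}
\mathsf L_X\gamma=2NK,\qquad \nabla^2N-(\Delta N)\gamma=\text{a linear expression in }N,X,\nabla X,
\end{equation}
where $\mathsf L_X$ is the Lie derivative. We call $\xi$ {\em causal} if $N\ge|X|$ everywhere on $W$. By a {\em domain} we mean a connected, relatively compact open set with smooth (possibly empty) boundary.

\begin{lemma}\label{le:kid}
Let $W$ be open and connected.
\begin{itemize}
\item[(a)] The space $\cK(W)$ is finite dimensional, and a KID which vanishes on a nonempty open subset is zero. If domains $\Omega_i$ increase to $W$, the restriction $\cK(W)\to\cK(\Omega_i)$ is bijective for large $i$.
\item[(b)] KIDs on a domain are smooth up to the boundary. KIDs extend smoothly across closed submanifolds of codimension at least three.
\item[(c)] If $W$ is a closed manifold on which $\tau$ does not change sign and $\tau\not\equiv0$, then $W$ has no nonzero causal KID.
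\end{itemize}
\end{lemma}
\pf Equations (\ref{kid}) determine $\nabla^2N$ and, after one differentiation, $\nabla^2X$ in terms of the 1-jet of $\xi$. Along any curve this jet therefore satisfies a linear ODE with smooth coefficients. This gives (a), since the dimensions of the $\cK(\Omega_i)$ are finite and nonincreasing. In both situations in (b), nearby points can be joined by short curves within the set where $\xi$ is defined. Hence $\xi$ and all its derivatives are locally bounded and extend continuously. For (c), the trace of the first equation gives $\int N\tau=0$. A causal KID thus vanishes on the open set where $\tau\ne0$.
\eop

Deformations of the matter can compensate for some KIDs. An {\em admissible family} in $W$ is a smooth family $\F_c$ of solutions of (\ref{nongrav}), defined for $c$ near $0\in\R^l$, with $\F_0=\F$ and with $\F_c=\F$ outside a fixed compact subset of $W$. We allow the trivial family, $l=0$. A KID $\xi$ {\em annihilates} the family if
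\[
\big\langle\xi,\partial_{c_j}\Phi(Z,\F_c)|_{c=0}\big\rangle=0,\qquad j=1,\dots,l.
\]

\begin{definition}
A solution is {\bf flexible} on a connected open set $W$ if some admissible family in $W$ is annihilated by no nonzero causal KID on $W$. It is {\bf regular} on $W$ if some admissible family in $W$ is annihilated by no nonzero KID on $W$.
\end{definition}

Regularity is the hypothesis under which one expects localized gluing to work. We shall need only flexibility, which holds in particular if there is no nonzero causal KID.

\section{The Gluing Construction for Non-Vacuum Solutions}

\subsection{Overview}\label{ss:over}

Fix a solution $(\gamma,K,\F)$ on $\Sigma$. Let $S$ be a closed manifold of dimension $n-k$, where $k\ge3$. Let $\iota_1,\iota_2:S\to\Sigma$ be embeddings with disjoint images $S_1,S_2$, and fix an isomorphism of their normal bundles. Put $S_*=S_1\cup S_2$. Removing tubes about $S_1$ and $S_2$ and identifying the boundary sphere bundles produces a manifold $\Sigma^\#$. If $S$ is a point, this is a connected sum or the addition of a handle. If $S_2$ is a standard sphere in a component $S^n$ of $\Sigma$, it is a surgery on $S_1$.

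The construction has four steps.
\begin{itemize}
\item We define approximate data on $\Sigma^\#$, depending on a large parameter $T$. They agree with the given data outside tubes of radius $e^{-T}$.
\item We carry the matter fields across the neck, solving (\ref{nongrav}) exactly.
\item We solve (\ref{mom}) and (\ref{ham}) in a tube of small fixed radius $r_0$. This requires no hypothesis on the data.
\item We match the solution in the tube to the data outside. This requires regularity, which we arrange beforehand by an arbitrarily small deformation.
\end{itemize}

\subsection{The Approximate Solution}

Let $g_j=\iota_j^*\gamma$. Let $\mathcal V\to S$ be the normal bundle of $S_1$, with its induced fibre metric and connection. We write $(y,z)$ for points of $\mathcal V$, $r=|z|$, $s=-\log r$, and $Dz$ for the vertical projection. To each metric $g$ on $S$ we associate a function on $S$ and a metric on $\mathcal V$:
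\begin{equation}\label{wdef}
w_g=\Big(\frac{dv_{g_1}}{dv_g}\Big)^{1/(k-1)},\qquad \gamma_g=g+w_g^2\,|Dz|^2 .
\end{equation}
By polar decomposition we may deform the given isomorphism from $\mathcal V$ to the normal bundle of $S_2$ so that it multiplies lengths by $w_{g_2}$. The normal exponential maps then identify $\{r\le2r_0\}\subset\mathcal V$ with a tube about $S_j$, which we call side $j$. On side $j$ the tensor $\gamma-\gamma_{g_j}$ vanishes along the zero section.

Set $\eps=e^{-5T}$. Remove $\{r<\eps\}$ from both sides and identify the boundaries. Use $\theta=z/|z|$ and $\sigma$ as coordinates across the seam, where $\sigma=\log(r/\eps)$ on side 1 and $\sigma=-\log(r/\eps)$ on side 2. This gives a copy $\Sigma_T$ of $\Sigma^\#$, containing the glued tube $M_T=\{r\le r_0\}$.

Let $\chi$ be a smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$, and write $\chi_a=\chi(s-a)$. Put $t=1$ on side 1 and $t=\chi(s/T-2)$ on side 2. Define
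\begin{gather*}
g(t)=(1-t)g_2+tg_1,\qquad \psi=1+\chi_{4T}\,(\eps/r)^{k-2},\\
\gamma_T=(1-\chi_T)\gamma+\chi_T\Big(g(t)+w_{g(t)}^2\,\psi^{4/(k-2)}|Dz|^2\Big),\qquad K_T=(1-\chi_T)K .
\end{gather*}
For $s\ge4T+1$ we have, on both sides,
\[
\gamma_T=g_1+\eps^2\Big(2\cosh\frac{(k-2)\sigma}{2}\Big)^{4/(k-2)}\big(d\sigma^2+|D\theta|^2\big),
\]
so $\gamma_T$ is smooth on $\Sigma_T$. Let $P_T$ and $R_T$ be the endomorphism $P$ and the scalar curvature of these data.

Near each $x\in M_T$ the metric $r(x)^{-2}\gamma_T$ has bounded geometry, uniformly in $x$ and $T$. Fix $0<\alpha<1$ and a small $c_0>0$. For a tensor $f$ define
\[
|f|_m(x)=\sum_{j\le m}r(x)^j\sup|\nabla^jf|+r(x)^{m+\alpha}[\nabla^mf]_\alpha ,
\]
computed with $\gamma_T$ on the ball of radius $c_0r(x)$ about $x$ in $M_T$. We write $f=O(a)$ if $|f|_m\le C_ma$ for every $m$. Until Section \ref{ss:match}, constants are independent of $T$ and $r_0$.

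\begin{definition}
With $\omega=s^{-3/2}$, we set $\|f\|_{m,a}=\sup_{M_T}r^a\omega^{-1}|f|_m$.
\end{definition}

The weight $\omega$ increases with $r$ and is integrable in $s$. Since $s\le5T$, it also satisfies
\begin{equation}\label{Tomega}
T^{-2}\le CT^{-1/2}\omega .
\end{equation}

\begin{lemma}\label{le:scal}
In the region $s\ge T$ we have $r^2R_T=O(T^{-2})$.
\end{lemma}
\pf Work near a point $x$, using an orthonormal frame for $\mathcal V$. Freeze $y$ at its value at $x$, replace $Dz$ by $dz$, and replace $\gamma$ by $\gamma_{g_j}$. This changes $\gamma_T$ by $O(r)$, and so changes $r^2R_T$ by $O(e^{-T})$. It remains to consider the metric $g(t)+w^2\psi^{4/(k-2)}|dz|^2$ on an open subset of $\R^{n-k}\times\R^k$, whose coefficients depend only on $z$.

Where $t$ is constant and $\psi$ is harmonic, this metric is scalar flat. For $4T\le s\le4T+1$ it differs from a flat metric by $O(e^{-T})$. In the remaining region, $2T\le s\le3T$ on side 2, we have $\psi=1$. There $g$ and $w$ differ from their values at $x$ by quantities $\delta g,\delta w=O(T^{-1})$. The linearization of scalar curvature at a flat metric is $h\mapsto\dive\dive h-\Delta\tr h$. Hence
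\[
r^2R=-r^2w^{-2}\Delta_z\Big(\tr_g\delta g+2(k-1)\frac{\delta w}{w}\Big)+O(T^{-2}).
\]
By (\ref{wdef}), $w^{2(k-1)}\det g$ is independent of $t$. The expression in parentheses is the linear part of the variation of its logarithm, and is therefore $O(T^{-2})$.
\eop

\subsection{Satisfying the Non-Gravitational Constraints}

Put $q=4/(n-2)$. Our second criterion asks that the matter can be carried across the neck.
\begin{itemize}
\item[(C2)] For every choice of $\gamma$ and all large $T$, there is a smooth solution $\F_T$ of (\ref{nongrav}) on $\Sigma_T$, equal to $\F$ outside $\{s>T\}$, with the following properties. For a real parameter $|u|\le\frac12$, let $\rho_T(u)$ and $J_T(u)$ be the sources of $\F_T$ for the metric $(1+u)^q\gamma_T$. Then $J_T(u)=0$ for $s\ge T+1$, and for each $j\ge0$
\[
r^2\partial_u^j\rho_T(u)=O(T^{-2}),\qquad r^2\partial_u^jJ_T(u)=O(T^{-2})\qquad\text{for }s\ge T,
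\]
uniformly in $u$.
\end{itemize}
We verify this for particular theories in Section 4, and assume it for the rest of this section.

\subsection{Repairing the Momentum Constraint}

Both $K_T$ and $J_T$ vanish in the neck. We solve the momentum constraint by a correction which vanishes there too, and so never need to invert a vector Laplacian on a degenerating manifold.

We use kernels of the kind introduced in \cite{OT,MT}. Let $a$ be a smooth function on the unit sphere of $\R^n$ with integral one, and put
\[
e^i=a\Big(\frac{x}{|x|}\Big)\frac{x^i}{|x|^n},\qquad e^{ij}=e^ix^j,\qquad e^{ij}_l=e^i\delta^j_l+e^j\delta^i_l-\partial_le^{ij}.
\]
These are supported in the cone over the support of $a$, and the last two are symmetric in $i,j$. In polar coordinates one finds $\partial_ie^i=\delta_0$. Hence $\partial_ie^{ij}=e^j$, and
\begin{equation}\label{kernels}
\partial_ie^i=\delta_0,\qquad\partial_i\partial_je^{ij}=\delta_0,\qquad\partial_ie^{ij}_l=\delta^j_l\,\delta_0 .
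\end{equation}

\begin{lemma}\label{le:B}
Let $r_0$ be small and $T$ large. There is a linear operator $\cB$, defined on 1-forms $f$ supported in $\{e^{-T-1}\le r\le\frac34r_0\}$, such that $\cB f$ is a symmetric tensor on $M_T$ which vanishes for $s\ge T+1$. For every $m$,
\[
\|\cB f\|_{m+1,1}\le C_m\|f\|_{m,2},\qquad\|\dive\cB f-f\|_{m+1,2}\le C_mr_0\|f\|_{m,2}.
\]
\end{lemma}
\pf We treat each side separately, and raise indices with $\gamma_T$. Using fixed partitions of unity in $y$ and $\theta$, write $f$ as a finite sum of pieces. Each piece is supported well inside a chart $(y,z)$, and where $z$ makes an angle at most $\pi/8$ with some unit vector $z_0$. For such a piece put $p^{ij}=e^{ij}_l*f^l$, with $a$ supported within angle $\pi/8$ of $(0,z_0)$.

Suppose that $x'=(y',z')$ lies in the support of the piece and that $x-x'$ lies in the cone, where $x=(y,z)$. Then $z'\cdot(z-z')\ge0$, and so
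\begin{equation}\label{outward}
r(x')\le r(x),\qquad|x-x'|\le2r(x).
\end{equation}
Thus $p$ vanishes for $r\le e^{-T-1}$, and for small $r_0$ its support in $M_T$ stays inside the chart. With $r=r(x)$, the monotonicity of $\omega$ gives
\[
|p(x)|\le C\omega(x)\|f\|_{0,2}\int_{|x-x'|\le2r}|x-x'|^{1-n}|z'|^{-2}\,dx'\le C\,\frac{\omega(x)}{r}\,\|f\|_{0,2},
\]
since $|z'|^{-2}$ is locally integrable on $\R^k$ for $k\ge3$.

To estimate derivatives near $x$, split $f$ by a cutoff into a part supported within distance $r/2$ of $x$ and a part which vanishes within distance $r/4$. For the first part use the classical H\"older estimate: convolution with a kernel which is homogeneous of degree $1-n$, and smooth away from the origin, gains one derivative. For the second part differentiate the kernel and estimate the integral as above. This gives the first inequality for $\cB f$, defined as the sum of the tensors $p$.

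By (\ref{kernels}), $\partial_ip^{ij}=f^j$ for each piece. The difference between $\dive p$ and $f$ is therefore a product of $p$ with Christoffel symbols of $\gamma_T$. These are $O(1)$ for $s\le T+2$, which gives the second inequality.
\eop

\subsection{Repairing the Energy Constraint}

\begin{lemma}\label{le:lap}
Let $r_0$ be small and $T$ large. The solution of $\Delta_{\gamma_T}u=f$ on $M_T$ with $u=0$ on $\partial M_T$ satisfies $\sup|u|_{m+2}\le C_m\|f\|_{m,2}$.
\end{lemma}
\pf Put $\vartheta=\tanh((k-2)\sigma/2)$. Let $b(\sigma)$ be the even function which vanishes on $\partial M_T$ and satisfies $b'=-\omega\vartheta$. It is $C^2$ because $\vartheta(0)=0$, and $0\le b\le\int_1^\infty s^{-3/2}ds=2$.

Let $\varrho=w_{g(t)}\psi^{2/(k-2)}r$, which is comparable to $r$. Freezing coefficients as in Lemma \ref{le:scal}, we find
\[
\varrho^2\Delta b=b''+b'\,\partial_\sigma\log\big(\varrho^{k-2}\sqrt{\det g(t)}\big)+\text{error},
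\]
where the error is at most $Cr(|b'|+|b''|)$. The coefficient of $b'$ equals $(k-2)\vartheta$ for $s\ge4T+1$, and differs from this by at most $C/T$ elsewhere. Also $|\partial_\sigma\omega|\le 2\omega/s$. Hence
\[
\varrho^2\Delta b\le-\omega\Big(\frac{k-2}{2}(1+\vartheta^2)-C\big(r+s^{-1}+T^{-1}\big)\Big)\le-\frac\omega4 .
\]
The maximum principle gives $|u|\le C\|f\|_{0,2}\,b$. Interior and boundary Schauder estimates for the metrics $r(x)^{-2}\gamma_T$ finish the proof.
\eop

\begin{proposition}\label{pr:tube}
Fix $m$, and let $r_0$ be sufficiently small. For all large $T$ there are a smooth function $u$ and a smooth $\gamma_T$-self-adjoint endomorphism $p$ on $M_T$ such that the metric $(1+u)^q\gamma_T$, the endomorphism $P_T+p$ and the fields $\F_T$ solve the constraints on $\{r\le r_0/2\}$. Moreover $p=0$ for $s\ge T+1$, and
\[
\sup|u|_{m+2}+\|p\|_{m+1,1}\le CT^{-1/2}.
\]
\end{proposition}
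\pf Put $\phi=1+u$ and $\hat P=P_T+p$. Self-adjointness and $\Theta$ are unaffected by a conformal change of metric. The transformation laws for scalar curvature and divergence turn (\ref{ham}) and (\ref{mom}) into $\Delta u=\mathcal H(u,p)$ and $\dive p=\mathcal M(u,p)$, where all operators refer to $\gamma_T$ and
\begin{align*}
q(n-1)\,\mathcal H(u,p)&=\phi R_T-\phi^{q+1}\big(\Theta(\hat P)+2\rho_T(u)\big),\\
\mathcal M(u,p)&=J_T(u)-\dive P_T-\frac{q}{2\phi}\big(n\,du\circ\hat P-(\tr\hat P)\,du\big).
\end{align*}

Consider the Banach space of pairs $f=(f_0,f_1)$, with norm $\|\cdot\|_{m,2}$, in which $f_1$ is supported as in Lemma \ref{le:B}. Let $u$ be the solution given by Lemma \ref{le:lap} for $f_0$, and let $p=\cB f_1$. Choose a cutoff function $\eta$ of $r/r_0$, equal to $1$ for $r\le r_0/2$ and to $0$ for $r\ge3r_0/4$. Define
\[
\mathcal N(f)=\eta\cdot\big(\mathcal H(u,p),\ \mathcal M(u,p)-(\dive\cB f_1-f_1)\big).
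\]
The second component vanishes for $s\ge T+1$, because $J_T$, $P_T$ and $p$ do. A fixed point of $\mathcal N$ solves the constraints where $\eta=1$.

The original data solve the constraints, so $\mathcal N(0)=0$ for $s\le T$. For $s\ge T$ we use Lemma \ref{le:scal}, (C2), the bound $P_T=O(1)$ and (\ref{Tomega}). We obtain $\|\mathcal N(0)\|_{m,2}\le CT^{-1/2}$.

Now let $\kappa=\sup_{r\le r_0}r/\omega$, which is at least $r_0$ and tends to zero with $r_0$. The quantities $r^2R_T$, $r^2\partial_u^j\rho_T$ and $r^2\partial_u^jJ_T$ are $O(r^2)$ for $s\le T$ and $O(T^{-2})$ for $s\ge T$. They are therefore $O((\kappa+T^{-1/2})\omega)$ throughout $M_T$. On the ball $\|f\|_{m,2}\le\delta$ we also have
\[
r|\hat P|_{m+1}\le C(\kappa+\delta)\omega,\qquad|u|_{m+2}+r|du|_{m+1}\le C\delta .
\]
Inserting these bounds into the derivatives of $\mathcal H$ and $\mathcal M$, and using Lemmas \ref{le:B} and \ref{le:lap}, we see that $\mathcal N$ has Lipschitz constant at most $C(\kappa+\delta+T^{-1/2})$ on this ball. For small $r_0$ and $\delta$ and large $T$, it is a contraction of the ball into itself. Its fixed point has norm at most $CT^{-1/2}$.

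Finally, $\mathcal N$ maps $C^{j,\alpha}$ to $C^{j+1,\alpha}$ for every $j\ge m$, so the fixed point is smooth.
\eop

\subsection{Matching to the Original Data}\label{ss:match}

The next two results are proved in Section 5.

\begin{proposition}\label{pr:match}
Suppose that $(Z,\F)$ is regular on a domain $\Omega$, by means of a family $\F_c$, and fix $m\ge n$. Let $v_0$ be a smooth perturbation of $Z$, defined near $\overline\Omega$, such that $\Phi(Z+v_0,\F)$ vanishes near $\partial\Omega$. If $v_0$ is sufficiently small in $C^{m+2}$, there are $c$ and a smooth $v$ supported in $\overline\Omega$ with
\[
\Phi(Z+v_0+v,\F_c)=0\quad\text{on }\Omega .
\]
As $v_0\to0$ in $C^{m+2}$, we have $c\to0$ and $v\to0$ in $H^m$.
\end{proposition}

\begin{proposition}\label{pr:regular}
Let $(Z,\F)$ be a solution, and fix $m$.
\begin{itemize}
\item[(a)] Suppose that it is flexible on $W$, by means of a family $\F_c$. Then there is a domain $\Omega_0\Subset W$ such that $(Z,\F)$ is a $C^m$ limit of smooth solutions $(Z',\F_{c'})$ which agree with it outside $\Omega_0$ and are regular on $\Omega_0$, by means of $\F_{c'+c}$.
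\item[(b)] Suppose that $\tau\equiv0$ on a closed component $W$ of $\Sigma$. Then on $W$ the data are a $C^m$ limit of smooth solutions $(Z',\F)$ which have no nonzero KID.
\end{itemize}
\end{proposition}

We can now state and prove the main result. In it, the complement of the neck in $\Sigma^\#$ is identified with the complement in $\Sigma$ of tubes about $S_*$, whose radii tend to zero along the sequence.

\begin{theorem}\label{thm:main}
Let $(\Sigma,\gamma,K,\F)$ be a smooth solution of the constraint equations in dimension $n\ge3$. Let $S_1,S_2$ be closed submanifolds of codimension at least three as in Section \ref{ss:over}, and assume (C1) and (C2). Let $U$ be an open neighborhood of $S_*=S_1\cup S_2$, each of whose components $U'$ satisfies one of the following:
\begin{itemize}
\item[(i)] the solution is flexible on $U'\setminus S_*$;
\item[(ii)] $U'$ is a closed manifold on which $\tr K$ does not change sign.
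\end{itemize}
Then there is a sequence of smooth solutions of the constraint equations on $\Sigma^\#$ which agree with $(\gamma,K,\F)$ outside $U$, and which converge to $(\gamma,K,\F)$ in $C^\infty$ on compact subsets of $\Sigma\setminus S_*$.

If only trivial families are used in (i), the matter fields are unchanged outside tubes which shrink to $S_*$.
\end{theorem}
\pf It suffices to produce one solution which is within a given $C^j$ distance of the data on a given compact subset of $\Sigma\setminus S_*$. Fix $m\ge j+n$. We may discard the components of $U$ which miss $S_*$, leaving finitely many.

We first make a small deformation, after which the data are regular on a domain $\Omega_0\Subset U'\setminus S_*$ in each component $U'$. In case (i) this is Proposition \ref{pr:regular}(a). In case (ii) with $\tau\not\equiv0$, parts (b) and (c) of Lemma \ref{le:kid} show that (i) holds with the trivial family. In case (ii) with $\tau\equiv0$, Proposition \ref{pr:regular}(b) gives nearby data with no KID on $U'$. By Lemma \ref{le:kid} these data have no KID on $U'\setminus S_*$, and hence none on some $\Omega_0$. None of these deformations changes the matter near $S_*$, so (C2) still holds. We now let $(Z,\F)$ denote the deformed data.

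Choose $r_0$ so that Proposition \ref{pr:tube} applies with index $m+1$, and so that the tubes $\{r\le2r_0\}$ lie in $U$ and miss each $\overline\Omega_0$. Let $Z_T$ be the gravitational data which that proposition provides. The set $U'\setminus\{r\le r_0/6\}$ is connected. We may therefore choose a domain $\Omega$, relatively compact in it, which contains $\Omega_0$ and the part of the collar $\{r_0/4\le r\le r_0/3\}$ lying in $U'$. By Lemma \ref{le:kid}(a), the data are regular on $\Omega$.

Let $\tilde\eta$ be a cutoff function equal to $1$ for $r\le r_0/4$ and to $0$ for $r\ge r_0/3$. The data $\tilde\eta Z_T+(1-\tilde\eta)Z$, with matter fields $\F_T$, solve the constraints on $\Sigma_T$ outside the collar. Near $\overline\Omega$ they have the form $(Z+v_0,\F)$, where $v_0=\tilde\eta(Z_T-Z)$ tends to zero in $C^{m+2}$ as $T\to\infty$. Proposition \ref{pr:match}, applied in each component, corrects them to an exact solution on $\Sigma_T$. The estimates in Propositions \ref{pr:tube} and \ref{pr:match} give the required closeness for large $T$.
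\eop

The proof also describes the neck. There $K=0$, and the metric rescaled by $\eps^{-2}$ converges locally to the product of $\R^{n-k}$ with the two-ended Schwarzschild manifold of dimension $k$.

Some hypothesis such as (i) is needed for localized gluing. As observed in \cite{CIP}, the positive mass theorem forbids adding a handle to the flat vacuum data on $\R^3$ while leaving them unchanged outside a bounded set.

\section{Applications to Example Einstein-Matter Field Theories}

To verify (C2) we use the map $\Psi:\Sigma\to\Sigma$ which is the identity outside the tubes and is given in them by
\[
\Psi(y,z)=\big(y,(1-\chi_T)z\big).
\]
It is the identity for $s\le T$, and is the projection onto $S_j$ for $s\ge T+1$. Its differential is $O(1)$, so the pullback of a fixed smooth covariant tensor is $O(1)$. Since $\dim S\le n-3$, the pullback of a form of degree $n-1$ or $n$ vanishes for $s\ge T+1$. Forms of these two degrees are understood to be twisted by the orientation bundle.

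\subsection{Einstein-Yang-Mills-Higgs and Einstein-Klein-Gordon}

Let $G$ be a compact Lie group, with an invariant inner product on its Lie algebra, and let $\mathcal Q$ be a principal $G$-bundle over $\Sigma$. The fields are a connection $A$ with curvature $B$, an $(n-1)$-form $E$ with values in the adjoint bundle, a section $\varphi$ of an associated Euclidean vector bundle, and an $n$-form $\Pi$ with values in that bundle. The energy density is
\[
\rho=\tfrac12\big(|E|^2+|B|^2+|\Pi|^2+|D_A\varphi|^2\big)+V(\varphi)+\Lambda ,
\]
where $V$ is any smooth invariant function. The current $J$ is the usual sum of a contraction of $E$ with $B$ and a contraction of $\Pi$ with $D_A\varphi$. The non-gravitational constraint is Gauss's law,
\[
\cG(\F):=d_AE+\mu(\varphi,\Pi)=0,
\]
where the charge density $\mu$ is the bilinear map dual to the action of the Lie algebra. Criterion (C1) is clear. Klein-Gordon fields are the case in which $G$ is trivial and $V$ is quadratic.

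Assume that $\iota_1^*\mathcal Q$ and $\iota_2^*\mathcal Q$ are isomorphic, as they are when $S$ is a point. Pull back the bundle and all four fields by $\Psi$. Gauss's law is an identity between differential forms and does not involve the metric, so the pulled back fields satisfy it exactly. The forms $E$, $B$, $\Pi$ and $D_A\varphi$ are replaced by their pullbacks, which are $O(1)$.

For $s\ge T+1$ we now have $E=0$ and $\Pi=0$, while on side $j$ the pair $(A,\varphi)$ is pulled back from a pair $(A_j,\varphi_j)$ on $S$. Identify the two bundles over $S$, and on side 2 replace $(A_2,\varphi_2)$ by
\[
(1-t)(A_2,\varphi_2)+t(A_1,\varphi_1).
\]
The resulting fields $\F_T$ are smooth across the neck. In this region $J$ vanishes and Gauss's law holds, because $E$ and $\Pi$ vanish. The only unbounded terms in $B$ and $D_A\varphi$ are $dt\wedge(A_1-A_2)$ and $(\varphi_1-\varphi_2)\,dt$, and $r\,dt=O(T^{-1})$. This proves (C2).

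It remains to interpret flexibility. A {\em coupled KID} on $W$ is a pair $(\xi,\lambda)$, with $\lambda$ a section of the adjoint bundle, such that the first variation of
\[
\langle\xi,\Phi\rangle+\int\langle\lambda,\cG\rangle
\]
vanishes for all compactly supported variations of the gravitational and matter fields. These pairs are the initial data for symmetries of the whole solution; see \cite{Mon,Arms}. Varying $Z$ shows that $\xi$ is a KID. Varying $E$ expresses $D_A\lambda$ in terms of $\xi$. Parts (a) and (b) of Lemma \ref{le:kid} therefore hold for coupled KIDs, with the same proof.

\begin{proposition}\label{pr:ym}
If a connected open set $W$ carries no coupled KID for which $\xi$ is nonzero and causal, then the solution is flexible on $W$.
\end{proposition}

The proof is given in Section \ref{ss:gauss}. No assumption is made on the reducibility of the fields.

As an example, take an open subset of any spacelike slice in the region between the horizons of a Reissner-Nordstr\"om spacetime. It has KIDs. However, every local Killing field preserves the area radius, whose level sets are spacelike in this region. No nonzero coupled KID has causal $\xi$, except for pure gauge symmetries with $\xi=0$, and so localized gluing is possible there.

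\subsection{Einstein-Proca}

A vector field of mass $M>0$ is described by a 1-form $a$ and an $(n-1)$-form $e$, subject to no constraint. Here
\[
\rho=\tfrac12\big(|e|^2+|da|^2+M^2|a|^2+M^{-2}|de|^2\big),
\]
and $J$ is a sum of contractions of $e$ with $da$ and of $de$ with $a$. In these variables (C1) holds.

Pull back $a$ and $e$ by $\Psi$, and interpolate $a$ on side 2 as we did $A$. Since $d$ commutes with pullback, $de$ remains $O(1)$. Both $e$ and $de$ vanish for $s\ge T+1$, and (C2) follows as before. Proposition \ref{pr:ym} and its proof apply unchanged when Proca fields are included among the matter fields.

\subsection{Einstein-Perfect Fluids}

The fluid variables are the density $\zeta\ge0$ and the spatial velocity $v$, regarded as a 1-form. The pressure $F(\zeta)$ is assumed smooth on an interval containing the values of $\zeta$. Up to the sign convention for $v$,
\[
\rho=\zeta+(\zeta+F)|v|^2,\qquad J=(\zeta+F)(1+|v|^2)^{1/2}\,v .
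\]
To verify (C2), replace $v$ by $(1-\chi_T)v$, pull back $\zeta$ by $\Psi$, and interpolate $\zeta$ on side 2. The sources remain $O(1)$.

Suppose that $\zeta>0$ and $|F'(\zeta)|\le1$ on some open subset of $W$, with $\zeta$ in the interior of the interval. Consider the family $\zeta+cb$, where $b\ge0$ is a bump function supported there. We have $\partial_\zeta\rho>0$ and
\[
(\partial_\zeta\rho)^2-|\partial_\zeta J|^2=1+(1-F'^2)|v|^2>0 .
\]
If a causal KID annihilates the family, then $\int b\,(N\partial_\zeta\rho-\partial_\zeta J(X))=0$. It follows that $\xi$ vanishes where $b>0$, and hence on $W$. The solution is thus flexible on $W$.

\subsection{Einstein-Vlasov}

Let $f\ge0$ be a smooth function on $T^*\Sigma$, with bounded support over compact sets. Integration over the fibres produces densities on $\Sigma$ without use of a metric, and
\[
\rho\,dv_\gamma=\int f\sqrt{1+|p|^2}\,dp,\qquad J\,dv_\gamma=\int f\,p\,dp .
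\]
If the particles are charged under a $U(1)$ factor of $G$, a multiple of $\int f\,dp$ is added to $\cG$.

Let $\mathsf t_x$ denote parallel transport for $\gamma$ along the radial geodesic from $x$ to $\Psi(x)$. Put
\[
f_T(x,p)=\frac{\Psi^*dv_\gamma}{dv_\gamma}(x)\;f\big(\Psi(x),\mathsf t_xp\big).
\]
This function is nonnegative and vanishes for $s\ge T+1$, and its sources are $O(1)$. Moreover $\int f_T\,dp=\Psi^*\int f\,dp$, so Gauss's law is preserved. This proves (C2).

Suppose that $f\not\equiv0$ over $W$. Let $\delta f$ be smooth, with compact support in $\{f>0\}\cap T^*W$ and with vanishing fibre integrals. Any finite set of such functions spans an admissible family. If a KID annihilates all of them, then $N\sqrt{1+|p|^2}-p(X)$ is locally constant in $p$ on $\{f>0\}$. This forces $N=0$ and $X=0$ on an open set, so $\xi=0$. Since $\cK(W)$ is finite dimensional, finitely many $\delta f$ suffice, and the solution is regular on $W$.

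\medskip
The sources of different fields add, so the verifications above can be combined. Since coupled KIDs extend across $S_*$, we have proved the following.

\begin{theorem}\label{thm:examples}
Consider Einstein's equations in dimension $n+1\ge4$, with any cosmological constant, coupled to any combination of the fields of this section. Let $S_1,S_2$ be as in Section \ref{ss:over}, with $\iota_1^*\mathcal Q\cong\iota_2^*\mathcal Q$. Let $U$ be an open neighborhood of $S_*$. The gluing of Theorem \ref{thm:main} can be carried out for any smooth solution of the constraints such that each component of $U$ satisfies one of the following:
\begin{itemize}
\item[(a)] it is a closed manifold on which the mean curvature does not change sign;
\item[(b)] it contains Vlasov matter, or an open set of fluid with $\zeta>0$ and $|F'(\zeta)|\le1$ as in Section 4.3;
\item[(c)] it contains no fluid or Vlasov matter, and has no coupled KID for which $\xi$ is nonzero and causal.
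\end{itemize}
\end{theorem}

Case (a), with $S$ a point and $U=\Sigma$, covers all the closed CMC data for the field theories treated in \cite{IMP05}, without the further hypotheses made there.

\section{Localized Deformations in the Presence of KIDs}

We now prove Propositions \ref{pr:match}, \ref{pr:regular} and \ref{pr:ym}. Fix a solution $(Z,\F)$, a domain $\Omega$, and an admissible family $\F_c$ in $\Omega$. Let $H_0^m$ denote the sections of class $H^m$ supported in $\overline\Omega$; for $m\ge0$ the space $C_c^\infty(\Omega)$ is dense in it. Variations $v$ of $Z$ will lie in $\mathcal X^m=H_0^{m+2}\times H_0^{m+1}$. For $m\ge n$, the map
\[
(v,c)\mapsto\Phi(Z+v,\F_c)
\]
is smooth from a neighborhood of zero in $\mathcal X^m\times\R^l$ to $H_0^m$. Let $\cL$ be its derivative at zero, so that $\cL(v,0)=Lv$. Let $\cK_0\subset\cK(\Omega)$ be the space of KIDs which annihilate the family.

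\subsection{The Linearized Problem}

\begin{lemma}\label{le:param}
There is a matrix $\cP$ of pseudodifferential operators which preserves support in $\overline\Omega$, maps $H_0^m$ to $\mathcal X^m$ for every $m\ge0$, and satisfies $L\cP=I-\cR$ on these spaces, with $\cR$ of order $-1$.

For each $m\ge0$ the range of $\cL$ in $H_0^m$ is the annihilator of $\cK_0$. There is a finite dimensional space $\cS\subset C_c^\infty(\Omega)\times\R^l$ such that the map
\[
H_0^m\oplus\cS\to H_0^m,\qquad(f,\varsigma)\mapsto\cL\big((\cP f,0)+\varsigma\big)
\]
has the same range. Consequently $\cL$ has a bounded right inverse on its range, which is also bounded for all larger indices and preserves smoothness.
\end{lemma}
\pf Write $v=(h,\varpi)$ and $\tilde h^{ij}=\sqrt{\det\gamma}\,(h^{ij}-\gamma^{ij}\tr h)$. The map $h\mapsto\tilde h$ is invertible. In any chart,
\[
Lv=\big(-\partial_i\partial_j\tilde h^{ij},\ -2\gamma_{jl}\partial_i\varpi^{il}\big)+\text{terms in }h,\ \partial h,\ \varpi .
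\]
Cover $\overline\Omega$ by finitely many charts, in each of which $\overline\Omega$ is either everything or the half space $\{x^n\ge0\}$. Take the kernels (\ref{kernels}) with $a$ supported in $\{x^n>0\}$, and cut them off outside a small ball. Convolution with $e^{ij}$ and with $e^{ij}_l$ then gives pseudodifferential operators of orders $-2$ and $-1$. They preserve support in $\overline\Omega$, and invert the two leading terms of $L$ up to smoothing operators. Split $f$ by a partition of unity, apply these operators to the pieces, and sum. This defines $\cP$.

By Rellich's theorem $I-\cR$ is Fredholm on $H_0^m$. The range of $\cL$ contains that of $I-\cR$, so it is closed and of finite codimension. A functional which annihilates it is a distributional solution of (\ref{kid}) on $\Omega$. It is smooth by elliptic regularity, and so lies in $\cK_0$. Conversely, each element of $\cK_0$ defines such a functional, by Lemma \ref{le:kid}(b).

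Smooth compactly supported pairs are dense in $\mathcal X^m\times\R^l$. Their images therefore span the finite dimensional quotient of the range of $\cL$ by that of $I-\cR$, and this gives $\cS$. A bounded surjection of Hilbert spaces has a bounded right inverse. The remaining claims follow by iterating the identity $f=\cR f+(I-\cR)f$.
\eop

We write $\mathcal Z=H_0^m\oplus\cS$, and let its elements stand for the variations $(\cP f,0)+\varsigma$.

\begin{lemma}\label{le:smooth}
Let $m\ge n$, let $f\in H_0^m$, and let $v=\cP f+v'$ with $v'$ smooth. Suppose that $\Phi(Z+v,\F_c)$ is smooth near $\overline\Omega$. If the metric component of $v$ is sufficiently small in $C^1$, then $f$ is smooth.
\end{lemma}
\pf The leading terms of $\Phi$ are linear in $\partial^2\gamma$ and $\partial\pi$, with coefficients depending on $\gamma$. By (C1) the other terms are smooth functions of $x,\gamma,\partial\gamma$ and $\pi$, and so lie in $H^{m+1}$. Comparing with $L\cP=I-\cR$, we obtain
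\[
(I+\cT)f\in H^{m+1}.
\]
Here $\cT$ is a finite sum of support preserving operators of order zero, each followed by multiplication by a coefficient which lies in $H^{m+2}$ and is small in $C^1$. A Neumann series inverts $I+\cT$ on both $H_0^{-1}$ and $H_0^0$.

Let $D$ be a product of $m+1$ covariant derivatives along smooth vector fields. By the commutator calculus and the Sobolev product estimates, $[D,\cT]$ maps $H^m$ to $L^2$. Hence $Df\in H_0^{-1}$ and $(I+\cT)Df\in H_0^0$. It follows that $Df\in L^2$, and so $f\in H^{m+1}$. The smallness used does not depend on $m$, so the argument can be repeated.
\eop

\noindent{\bf Proof of Proposition \ref{pr:match}:} Regularity means that $\cK_0=0$, so $\cL$ maps $\mathcal Z$ onto $H_0^m$. Consider the equation
\[
\Phi(Z+v_0+v,\F_c)-\Phi(Z+v_0,\F)+f_*=0
\]
in $H_0^m$, with unknown $(v,c)\in\mathcal Z$ and parameters $v_0\in C^{m+2}$ and $f_*\in H_0^m$. The implicit function theorem gives a solution for small parameters, which tends to zero with them. Take $f_*$ to be $\Phi(Z+v_0,\F)$ on $\Omega$ and zero elsewhere. Lemma \ref{le:smooth}, applied to $v_0+v$, shows that $v$ is smooth.
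\eop

\subsection{The Quadratic Terms}

When $\cK_0\ne0$, the obstruction to deforming the solution is governed by the $\cK_0^*$-valued bilinear form
\[
\beta(v,v')(\xi)=\tfrac12\big\langle\xi,D_Z^2\Phi(v,v')\big\rangle .
\]
For $x\in\Omega$ and a unit vector $\nu$ at $x$, define $\ell_{x,\nu}\in\cK_0^*$ by
\[
\ell_{x,\nu}(\xi)=N(x)+\langle X(x),\nu\rangle .
\]
A KID is causal exactly when all of these functionals are nonnegative on it.

\begin{lemma}\label{le:wave}
Given $\ell_{x,\nu}$, finitely many smooth variations $v_1,\dots,v_i$ supported in $\overline\Omega$, and $\delta>0$, there is a smooth $v$ supported in $\overline\Omega$ such that
\[
Lv=0,\qquad|\beta(v,v)-\ell_{x,\nu}|<\delta,\qquad|\beta(v,v_j)|<\delta\quad(j\le i).
\]
\end{lemma}
\pf Write $v=(h,p\,dv_\gamma)$. After an integration by parts, the term involving $\dive P$ in $\langle\xi,\Phi\rangle$ becomes $\int\pi^{ij}(\mathsf L_X\gamma)_{ij}$, plus a boundary term independent of $v$. The standard second variation of $R_\gamma dv_\gamma$ then gives
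\begin{multline}\label{hess}
\beta(v,v)(\xi)=\int\Big[N\Big(|p|^2-\frac{(\tr p)^2}{n-1}+\frac14|\nabla h|^2-\frac12|\dive h|^2\\
+\frac12\langle\dive h,d\tr h\rangle-\frac14|d\tr h|^2\Big)+p^{ij}\nabla_Xh_{ij}\Big]dv_\gamma+\text{remainder}.
\end{multline}
The remainder includes all contributions of the matter, and is bounded by $C\|h\|_{L^2}(\|h\|_{H^1}+\|p\|_{L^2})$. In particular $\beta$ is bounded on $H_0^1\times L^2$.

Choose a function $\theta$ with $\nabla\theta(x)=\nu$. Near $x$ choose a smooth trace free symmetric tensor $e$ with $|e|=1$ and $e(\nabla\theta,\cdot)=0$; this is possible because $n\ge3$. Let $b$ be smooth and supported near $x$, with $\int b^2=1$. For large $\lambda$ define $v_\lambda$ by
\[
h=\frac{2b}{\lambda|d\theta|}\,e\,\sin\lambda\theta,\qquad p=b\,e\,\cos\lambda\theta .
\]
Then $v_\lambda\to0$ weakly in $H^1\times L^2$. The traces of $h$ and $p$ vanish, and $h$ and $\dive h$ are bounded by $C/\lambda$. The integrand in (\ref{hess}) is therefore $2b^2\cos^2(\lambda\theta)\,(N+X(\theta)/|d\theta|)$, up to terms which tend to zero. Hence
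\[
\beta(v_\lambda,v_\lambda)(\xi)\to\int b^2\Big(N+\frac{X(\theta)}{|d\theta|}\Big)dv_\gamma .
\]
This limit is as close as we like to $\ell_{x,\nu}(\xi)$ if the support of $b$ is small.

Because $e$ is transverse and trace free, $\dive\dive h$, $\dive p$ and $\nabla h$ are bounded as $\lambda\to\infty$. Thus $Lv_\lambda$ is bounded in $L^2$, and tends to zero weakly. Apply Lemma \ref{le:param} with $m=0$ and the trivial family. It gives smooth $v_\lambda'$, supported in $\overline\Omega$, with $Lv'_\lambda=Lv_\lambda$ and $v'_\lambda\to0$ weakly in $H^2\times H^1$. By Rellich's theorem $v'_\lambda\to0$ strongly in $H^1\times L^2$. For large $\lambda$, the difference $v=v_\lambda-v'_\lambda$ has the required properties.
\eop

\noindent{\bf Proof of Proposition \ref{pr:regular}:} We may increase $m$ as we please, and we work in Sobolev spaces.

In case (a), exhaust $W$ by domains $\Omega_i$ which contain the support of the family. Suppose that each $\Omega_i$ had a nonzero causal KID annihilating the family. By Lemma \ref{le:kid}(a) we could normalize these in the finite dimensional space $\cK(W)$ and pass to a limit, contradicting flexibility. We may thus take $\Omega=\Omega_0$ to be a domain for which $\cK_0$ contains no nonzero causal element. Let $\mathcal E$ be the set of all $\ell_{x,\nu}$.

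In case (b), take $\Omega=W$ and the trivial family. Consider $v_*=(0,\gamma^{ij}dv_\gamma)$, which adds a constant multiple of $\gamma$ to $K$. Since $\tau=0$ we have $Lv_*=0$, and
\[
\beta(v_*,v_*)(\xi)=-\frac{n}{n-1}\int N\,dv_\gamma .
\]
This is negative for every nonzero causal KID. Let $\mathcal E$ consist of all the $\ell_{x,\nu}$ together with $\beta(v_*,v_*)$.

If $\cK_0=0$ there is nothing to prove. Otherwise, in both cases, no nonzero $\xi\in\cK_0$ is nonnegative on all of $\mathcal E$. The convex cone generated by $\mathcal E$ is therefore all of $\cK_0^*$. Express the elements of a basis, and their negatives, as positive combinations of elements of $\mathcal E$, and add. We obtain distinct $\ell_1,\dots,\ell_I\in\mathcal E$ which span $\cK_0^*$ and have a vanishing combination with positive coefficients. In other words, the map
\[
\R^I\to\cK_0^*,\qquad a\mapsto\sum a_i^2\ell_i
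\]
has a zero at which its derivative is surjective.

Choose smooth $v_1,\dots,v_I\in\ker L$ one after another, so that $\beta(v_i,v_i)$ is close to $\ell_i$ and $\beta(v_i,v_j)$ is small for $i\ne j$. If $\beta(v_*,v_*)$ occurs among the $\ell_i$, begin with $v_*$. All the other choices are supplied by Lemma \ref{le:wave}. Put $v(a)=\sum a_iv_i$. The map $a\mapsto\beta(v(a),v(a))$ is locally $C^1$ close to the one above. It therefore also has a zero $a_0$ at which its derivative is surjective.

For $\mathsf z=(v',c)\in\mathcal Z$ and small real $\delta$, define
\[
\Xi(\delta,a,\mathsf z)=\delta^{-2}\,\Phi\big(Z+\delta\,v(a)+\delta^2v',\ \F_{\delta^2c}\big)\in H_0^m .
\]
Since $\Phi(Z,\F)=0$ and $Lv(a)=0$, this map extends smoothly to $\delta=0$, with
\[
\Xi(0,a,\mathsf z)=\cL\mathsf z+\tfrac12D_Z^2\Phi\big(v(a),v(a)\big).
\]
By Lemma \ref{le:param}, the cokernel of $\cL$ on $\mathcal Z$ is $\cK_0^*$. The choice of $a_0$ thus gives a zero $(a_0,\mathsf z_0)$ of $\Xi(0,\cdot,\cdot)$ at which the derivative is surjective. By the implicit function theorem, $\Xi(\delta,\cdot,\cdot)$ has a nearby zero with surjective derivative for every small $\delta>0$.

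The corresponding data solve the constraints. They are smooth by Lemma \ref{le:smooth}, and converge to $(Z,\F)$ as $\delta\to0$. At these data the derivative of $\Phi$ with respect to $(v,c)$ maps onto $H_0^m$. Hence no nonzero KID of the new data annihilates the shifted family.
\eop

\subsection{Integrating the Linearized Gauss Constraint}\label{ss:gauss}

\noindent{\bf Proof of Proposition \ref{pr:ym}:} The exhaustion argument just given provides a domain $\Omega\Subset W$ which carries no coupled KID with $\xi$ nonzero and causal. Fix $m\ge n$. Let $H$ be the group of gauge transformations over $\overline\Omega$ which fix $\F$. These are parallel, so $H$ is a closed subgroup of $G$. Its Lie algebra $\mathfrak h$ is the kernel of the formal adjoint of $D\cG$, the linearization of $\cG$ at $\F$.

In coordinates, the leading term of $D\cG$ is the divergence of the variation of $E$, and the other terms have order zero. We may therefore repeat the proof of Lemma \ref{le:param} with the kernel $e^i$. The range of $D\cG:H_0^{m+1}\to H_0^m$ is the annihilator of $\mathfrak h$. On it there is a right inverse $\mathcal I$ which gains one derivative for every index at least $m$.

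Let $\mathcal Y$ be the space of smooth $\delta\F\in\ker D\cG$ supported in $\overline\Omega$. For $\xi\in\cK(\Omega)$ put
\[
\Lambda_\xi(\delta\F)=\langle\xi,D_\F\Phi\,\delta\F\rangle .
\]
Suppose that $\Lambda_\xi$ vanishes on $\mathcal Y$. Extend the bounded functional $f\mapsto-\Lambda_\xi(\mathcal If)$ from the range of $D\cG$ to a functional $\lambda$ on $H_0^m$. For $\delta\F\in C_c^\infty(\Omega)$ we have $\delta\F-\mathcal I\,D\cG\,\delta\F\in\mathcal Y$, and hence
\[
\Lambda_\xi(\delta\F)+\lambda(D\cG\,\delta\F)=0 .
\]
In particular $D_A\lambda$ is smooth, so $\lambda$ is smooth and $(\xi,\lambda)$ is a coupled KID. Thus $\Lambda_\xi$ does not vanish on $\mathcal Y$ for any nonzero causal $\xi$.

Since $\Phi$ is gauge invariant and $H$ fixes $\F$, averaging $\delta\F$ over $H$ does not change $\Lambda_\xi(\delta\F)$. The space $\cK(\Omega)$ is finite dimensional. We can therefore choose $H$-invariant $\delta\F_1,\dots,\delta\F_l\in\mathcal Y$ such that any $\Lambda_\xi$ which vanishes on all of them vanishes on $\mathcal Y$. It remains to find an admissible family with these derivatives.

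Let $\delta\F\in H_0^{m+1}$ be $H$-invariant. Every $\lambda\in\mathfrak h$ fixes $\F+u\,\delta\F$ for all real $u$, so
\[
\frac{d}{du}\int\big\langle\lambda,\cG(\F+u\,\delta\F)\big\rangle=0 .
\]
Hence $\cG(\F+\delta\F)$ lies in the $H$-invariant part of the range of $D\cG$. On this subspace the average $\bar{\mathcal I}f=\int_Hh\,\mathcal If\,dh$ is a right inverse with invariant values. Write $\cG(\F+\delta\F)=D\cG\,\delta\F+\cG_2(\delta\F)$, where $\cG_2$ is quadratic and contains no derivatives. For $f$ in this subspace, the equation $\cG(\F+\sum c_j\delta\F_j+\bar{\mathcal I}f)=0$ becomes
\[
f=-\cG_2\Big(\sum c_j\,\delta\F_j+\bar{\mathcal I}f\Big).
\]
The implicit function theorem gives a solution $f(c)$, smooth in $c$ and vanishing to second order at $c=0$. The right side gains a derivative, so $c\mapsto f(c)$ is smooth into every $H_0^j$. The fields $\F_c=\F+\sum c_j\delta\F_j+\bar{\mathcal I}f(c)$ form an admissible family in $W$ which no nonzero causal KID annihilates.
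\eop

\section{Conclusions}

For the field theories of Section 4, gluing in codimension at least three requires none of the conformal covariance, sign and irreducibility conditions of the conformal construction. For another theory which satisfies (C1), one has only to check (C2). The argument of Section 4 shows how to do this when the non-gravitational constraints are natural under pullback and the momenta are forms of high degree. Dirac fields, whose sources involve derivatives of the frame, are not covered.

On a closed manifold, our theorems leave open one situation: the data have a causal KID which the matter cannot compensate, and the mean curvature changes sign. The deformation $v_*$ then fails to solve the linearized constraints. For localized gluing, the flat example shows that flexibility cannot simply be dropped. We have not shown that it is necessary in general. That would require a local positive energy theorem for every solution with a causal symmetry.

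\end{document}
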